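\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{enumitem}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{secnumber}[thm]{}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\NP}{NP}
\DeclareMathOperator{\HP}{HP}
\DeclareMathOperator{\Ha}{Ha}
\DeclareMathOperator{\Hyp}{Hyp}
\DeclareMathOperator{\Tr}{Tr}
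\DeclareMathOperator{\red}{red}

\title{Ordinary loci of hypergeometric sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Qin and Xu proved that confluent hypergeometric sums are everywhere ordinary when the orders of their characters divide $p-1$. We determine the ordinary locus of every hypergeometric sum, for all primes and all characters. We then show that non-resonant sums of type $(n,n)$ with characters of order dividing $d$ are generically ordinary for all primes $p\geq C_nd$. This range is optimal up to the value of $C_n$. For twisted Kloosterman sums, we show that the generic Newton polygon is within $C_n/(p-1)$ of the irregular Hodge polygon, uniformly in the characters.
\end{abstract}

\section{Introduction}

This article compares the $p$-adic valuations of hypergeometric sums with the (irregular) Hodge numbers of hypergeometric differential equations. These Hodge numbers were computed by Fedorov \cite{Fed} in the regular case and by Sabbah--Yu \cite{SY} in the confluent case. Qin and Xu \cite{QX} gave a uniform proof for rational parameters and related them to Frobenius slopes.

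Let $n\geq m\geq 0$ be integers with $n\geq2$. Let $\alpha=(\alpha_1,\dots,\alpha_n)$ and $\beta=(\beta_1,\dots,\beta_m)$ be sequences in $\frac1d\Z\cap[0,1)$, and let $p$ be a prime not dividing $d$. The pair $(\alpha,\beta)$ is \textit{non-resonant} if no $\alpha_i$ equals a $\beta_j$. Put $S=\Gm$ if $n>m$ (the \textit{confluent} case) and $S=\Gm\setminus\{1\}$ if $n=m$. Fix a non-trivial character $\psi\colon\F_p\to\overline\Q_p^\times$, and write $\omega$ for the Teichm\"uller character. For a power $q\equiv1\pmod d$ of $p$ and $a\in S(\F_q)$, Katz's \textit{hypergeometric sum} \cite{Katz90} is
\[
\Hyp(\alpha;\beta)(a)=\sum_{\substack{x_i,y_j\in\F_q^\times\\ x_1\cdots x_n=ay_1\cdots y_m}}\psi\Bigl(\Tr_{\F_q/\F_p}\Bigl(\sum_i x_i-\sum_j y_j\Bigr)\Bigr)\prod_i\omega(x_i)^{(q-1)\alpha_i}\prod_j\omega(y_j)^{-(q-1)\beta_j}.
\]
The corresponding sum over $\F_{q^h}$ equals $(-1)^{n+m-1}(\lambda_1^h+\dots+\lambda_n^h)$, where the $\lambda_i$ are the Frobenius eigenvalues at $a$. The value $\NP_a(k)$ of the \textit{Newton polygon} at $k\in\{1,\dots,n\}$ is the sum of the $k$ smallest numbers $\ord_q\lambda_i$. It depends only on $a\in S(\overline\F_p)$.

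Frobenius links the parameters $(p^t\alpha,p^t\beta)$ for consecutive values of $t$, so the Hodge numbers of all these parameters enter. Let $s$ be the order of $p$ modulo $d$, and let $\{x\}$ denote the fractional part of $x$. We set
\begin{equation}\label{eq:theta}
Z_t(x)=\sum_{i=1}^n\{x-p^t\alpha_i\}+\sum_{j=1}^m\{p^t\beta_j-x\},\qquad
\theta_t(i)=Z_t(p^t\alpha_i)+\#\{l>i\mid \alpha_l=\alpha_i\}.
\end{equation}
Up to order, the $\theta_t(i)$ are the irregular Hodge numbers of \cite[Thm.\,1.0.1]{QX} for the parameters $(p^t\alpha,p^t\beta)$. Let $\mu_t(k)$ be the sum of the $k$ smallest of them. The \textit{irregular Hodge polygon} is defined by
\[
\HP(k)=\frac1s\sum_{t=0}^{s-1}\mu_t(k).
\]
We call the sum \textit{ordinary} at $a$ if $\NP_a=\HP$. The averaging has no effect when multiplication by $p$ preserves the multisets $\alpha$ and $\beta$ modulo $\Z$, as it does for hypergeometric motives over $\Q$. In general, this notion is also called $\mu$-ordinariness.

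Qin and Xu showed that the sum is ordinary at every point if $n>m$ and $d\mid p-1$ \cite[Thm.\,1.1.1]{QX}, building on the works of Adolphson--Sperber \cite{AS93} and Wan \cite{Wan}. They also pointed to examples, due to Adolphson--Sperber \cite{AS87} and Drinfeld--Kedlaya \cite{DK}, where ordinariness fails once either hypothesis is dropped. Our first result decides ordinariness with neither hypothesis.

\begin{thm}[\ref{thm:locus}]\label{thm:locus-intro}
For every $a\in S(\overline\F_p)$ we have $\NP_a\geq\HP$.
\begin{enumerate}[label=(\arabic*).]
\item Suppose $n>m$. If one permutation of $\{1,\dots,n\}$ puts all the sequences $\theta_0,\dots,\theta_{s-1}$ in non-decreasing order, the sum is ordinary at every point. Otherwise it is ordinary at no point.
\item Suppose $n=m$. Then $\NP_a(k)=\HP(k)$ if and only if $\Ha_k(a)\neq0$, where $\Ha_k$ is the explicit matrix of polynomials over $\F_p$ defined in \eqref{eq:H} and \eqref{eq:Ha}.
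\end{enumerate}
\end{thm}

The theorem of Qin and Xu is the case $s=1$ of (1). The inequality, expected in \cite[Rem.\,1.1.2]{QX}, is the bound of \cite[Cor.\,3.18]{AS93} expressed in terms of \eqref{eq:theta}. The new content is the description of the cases of equality.

\subsection{Application to generic Newton polygons}

When $n=m$, the main question is whether the ordinary locus is non-empty. In rank two this is known at every prime, as a special case of Blache's theorem on cyclic covers of the line \cite{Bla}. For Dwork motives, which have a point of maximally unipotent monodromy, ordinary fibers are constructed in \cite{Qian,BCGNT}. We treat arbitrary rank and arbitrary local monodromy, with no congruence condition on $p$. We write $\|x\|$ for the distance from $x$ to $\Z$.

\begin{thm}[\S\ref{ss:regular}]\label{thm:generic}
There is a constant $C_n>0$, depending only on $n$, with the following property. Suppose that $n=m$ and
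\begin{equation}\label{eq:sep}
\|p^t(\alpha_i-\beta_j)\|\geq C_n/p\qquad\text{for all } i,j,t.
\end{equation}
Then the sum is ordinary at all but finitely many $a\in S(\overline\F_p)$. In particular, this holds for every non-resonant pair $(\alpha,\beta)$ and every prime $p\geq C_nd$.
\end{thm}

At the other extreme $m=0$ are the twisted Kloosterman sums. They are often nowhere ordinary by Theorem~\ref{thm:locus-intro}. However, the generic defect is small, however large $d$ is compared with $p$.

\begin{thm}[\S\ref{ss:Kl}]\label{thm:Kl}
There is a constant $C_n>0$, depending only on $n$, with the following property. If $m=0$, then for every $\alpha$, every prime $p\nmid d$, and all but finitely many $a\in\overline\F_p^\times$,
\[
\HP(k)\leq\NP_a(k)\leq\HP(k)+\frac{C_n}{p-1},\qquad 1\leq k\leq n.
\]
\end{thm}

Convergence of the generic Newton polygon to the Hodge polygon as $p\to\infty$ was proved by Zhu \cite{Zhu} for polynomials in one variable. It fails for general toric sums, see \cite[Prop.\,5.2]{Ren}.

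\begin{rem}
(i) Generic ordinariness at every prime $p\nmid d$ is false, and so is generic ordinariness at every prime $p>d$. Proposition~\ref{prop:sharp} gives infinitely many non-resonant, nowhere ordinary sums with $n=m=3$ and $p=d-3$, and infinitely many with $d=5$ and $n=m=2p$. Hence the range $p\geq C_nd$ has the right order of magnitude in $d$, and $C_n$ cannot be $o(n)$. The order $1/p$ in Theorem~\ref{thm:Kl} is also optimal.

(ii) The constants $C_n$ come from compactness arguments, and we do not give their values. For $0<m<n$ we decide ordinariness, but we prove no analogue of Theorem~\ref{thm:Kl}.
\end{rem}

\subsection{Strategy of proof}

As in \cite{QX}, we realize the sums by a non-degenerate Laurent polynomial and use a monomial basis of its cohomology. We work with the Artin--Hasse splitting function, which avoids restrictions on $p$, as in the study of untwisted Kloosterman sums in \cite{AS19}. To first order, a monomial is reduced to the basis by sliding it above the graph of $Z_t$; for $n=m$ this graph is the zigzag diagram of \cite[\S5]{RRV}. This yields a closed formula for the normalized Frobenius matrix modulo $p$, and Theorem~\ref{thm:locus-intro} follows.

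For Theorem~\ref{thm:generic} we must show that certain products of minors are non-zero modulo $p$. They are Pl\"ucker coordinates of a subspace that is horizontal for the hypergeometric connection. Over $\C$, Levelt's theorem shows that subspaces stable under the monodromy at $0$ are transversal to subspaces stable under the monodromy at $\infty$. We deduce that no Pl\"ucker coordinate of a formal horizontal subspace vanishes. Since this holds for \emph{all} non-resonant complex parameters, it is a consequence of finitely many polynomial identities over $\Z$, and these do not depend on $d$. For Theorem~\ref{thm:Kl}, the $p$-curvature takes the place of the monodromy.

\subsection{Organization of this article}

Section~\ref{s:frob} computes the Frobenius matrix. Section~\ref{s:locus} contains the proof of Theorem~\ref{thm:locus-intro} and the examples. Theorems~\ref{thm:generic} and~\ref{thm:Kl} are proved in Section~\ref{s:generic}.

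\section{Frobenius structures on hypergeometric connections}\label{s:frob}

The goal of this section is Proposition~\ref{prop:frob}. Resonant parameters and the prime $p=2$ are allowed. The valuation $\ord$ is normalized by $\ord p=1$.

\subsection{Review of Dwork's theory}

\begin{secnumber}\textbf{Exponents.}
Put $N=n+m$. Let $\one_1,\dots,\one_N$ be the standard basis of $\Z^N$, let $\epsilon=\sum_{l\leq n}\one_l-\sum_{l>n}\one_l$, and write $|u|=\sum_l u_l$. For $t\geq0$ and $x\in\Q$, set
\[
u_t(x)=\bigl(\{x-p^t\alpha_1\},\dots,\{x-p^t\alpha_n\},\{p^t\beta_1-x\},\dots,\{p^t\beta_m-x\}\bigr),
\]
so that $|u_t(x)|=Z_t(x)$. With $t$ understood, a vector $u$ \textit{lies over} $x$ if $u\in u_t(x)+\N^N$. Let $\Sigma_t$ (resp.\ $\Sigma_t'$) be the set of vectors lying over a point of $\frac1d\Z$ (resp.\ $\frac1{pd}\Z$). Such a vector is \textit{reduced} if one of its first $n$ coordinates is zero. Every element of $\Sigma'_t$ is uniquely of the form $u+r\epsilon$ with $u\in\Sigma_t$ reduced and $r\geq0$.
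\end{secnumber}

\begin{secnumber}\textbf{Spaces.}
Let $\sum_\nu E_\nu X^\nu=\exp(\sum_\nu X^{p^\nu}/p^\nu)$ be the Artin--Hasse series. Its coefficients lie in $\Z_{(p)}$, and $E_\nu=1/\nu!$ for $\nu<p$. Let $\gamma$ be the zero of $\sum_\nu X^{p^\nu}/p^\nu$ with $\ord\gamma=1/(p-1)$ and $\sum_\nu E_\nu\gamma^\nu=\psi(1)$. It is a uniformizer of $\Z_p[\zeta_p]$, and $\eta=\gamma^{p-1}$ is a unit multiple of $p$. We fix a root $\gamma^{1/d}$.

Let $R_0$ be the $p$-adic completion of $\Z_p[\gamma][z^{\pm1}]$ if $n>m$, and of $\Z_p[\gamma][z^{\pm1},(1-z)^{-1}]$ if $n=m$. Put
\[
R=R_0[\gamma^{1/d},z^{1/d}],\qquad w=\gamma^{n-m}z.
\]
Let $\sigma$ be the continuous endomorphism of $R$ that fixes $\gamma^{1/d}$ and sends $z^{1/d}$ to $z^{p/d}$.

We consider monomials $X^u$, for $u\in\Sigma_t$, subject to $X^{u+r\epsilon}=w^rX^u$, and we set $\langle u\rangle=\eta^{|u|}X^u$. Define
\[
\cB_t=\Bigl\{\sum_{u\text{ reduced}}g_uX^u\Bigm| g_u\in R,\ g_u\to0\Bigr\}\ \supset\
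\cL_t=\Bigl\{\sum_{u\text{ reduced}}g_u\langle u\rangle\Bigm| g_u\in R\Bigr\}.
\]
The spaces $\sigma^*\cB_t$ and $\sigma^*\cL_t$ are defined in the same way, with $\sigma(w)$ in place of $w$. In these two spaces we have
\begin{equation}\label{eq:slide}
\langle u+r\epsilon\rangle=w^{pr}\langle u\rangle,
\end{equation}
and we use this formula to define $\langle u\rangle\in\sigma^*\cL_t$ for all $u\in\Sigma_t'$.
\end{secnumber}

\begin{secnumber}\textbf{Operators.}
Put $\tau_l=\omega(\epsilon_l)$, so that $\epsilon_l\tau_l\equiv1\pmod p$. Dwork's differential operators on $\cB_t$ are
\[
D_l=X_l\partial_l+\sum_{\nu\geq0}c_\nu\eta^{p^\nu-1}(\tau_lX_l)^{p^\nu},\qquad X_l\partial_l(gX^u)=(\epsilon_lz\partial_zg+u_lg)X^u,
\]
where $c_\nu\eta^{p^\nu-1}=p^\nu\gamma^{-p^\nu}\sum_{i\leq\nu}\gamma^{p^i}/p^i$. We have $c_0=1$, and $c_\nu\in\Z_p[\gamma]$ because the last sum equals $-\sum_{i>\nu}\gamma^{p^i}/p^i$. The $D_l$ commute, and the operators $\nabla_l=\epsilon_lD_l-D_1$ are $R$-linear. We set
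\[
M_t=\cB_t\Big/\sum_{l=2}^N\nabla_l\cB_t.
\]
All the $\epsilon_lD_l$ induce the same operator $D$ on $M_t$, the Gauss--Manin derivative along $z\partial_z$.

Put $E(\kappa)=\prod_l\tau_l^{\kappa_l}E_{\kappa_l}$ for $\kappa\in\N^N$, and $E(\kappa)=0$ for all other $\kappa\in\Q^N$. Dwork's Frobenius is the $R$-linear map
\begin{equation}\label{eq:Psi}
\Psi\colon\cB_{t+1}\to\sigma^*\cL_t,\qquad \Psi(X^v)=\sum_{u\in\Sigma'_t}E(pu-v)\langle u\rangle.
\end{equation}
It satisfies $\Psi\circ D_l=pD_l\circ\Psi$, where on the right $X^\epsilon=\sigma(w)$, so that $pD_1$ acts on coefficients by $z\partial_z$.
\end{secnumber}

\begin{secnumber}\textbf{Fibers.}\label{sss:fibers}
Let $q=p^f\equiv1\pmod d$ and $a\in S(\F_q)$. After enlarging $q$, we choose a root $a^{1/d}\in\F_q$ and specialize $z^{1/d}$ to $\omega(a^{1/d})$. Put $X_i=\gamma x_i$ and $X_{n+j}=\gamma y_j$, and eliminate $x_1$. We obtain the Banach spaces and operators that Adolphson and Sperber attach to the twisted sums of
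\[
F_a=a\frac{y_1\cdots y_m}{x_2\cdots x_n}+x_2+\dots+x_n-y_1-\dots-y_m.
\]
Any $N-1$ of the $N$ exponents of $F_a$ form a basis of $\Z^{N-1}$. All $N$ lie on a face not containing $0$ only if $n=m$, and in that case $F_a$ has a critical point only if $a=1$. So $F_a$ is non-degenerate in every characteristic. Its Newton polytope is divided into the $n$ unimodular simplices $\{u\geq0,\ u_i=0,\ |u|\leq1\}$, $i\leq n$. Thus its normalized volume is $n$, and the weight of a reduced vector $u$ is $|u|$.

We use the following results of \cite[\S2]{AS93} for non-degenerate polynomials. After specializing and inverting $p$, the space $M_t$ has dimension $n$. The composite of $f$ consecutive maps $\Psi$ acts on the specialization of $M_0$, and its eigenvalues are $\lambda_1,\dots,\lambda_n$, up to a root of unity coming from the elimination of $x_1$.
\end{secnumber}

\subsection{A basis in relative Dwork cohomology}

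For $1\leq i\leq n$, we set
\[
v_{t,i}=u_t(p^t\alpha_i)+\sum_{l>i,\ \alpha_l=\alpha_i}\one_l,\qquad e_{t,i}=X^{v_{t,i}}.
\]
The vector $v_{t,i}$ has coordinates in $[0,1]$, its $i$-th coordinate is zero, and $|v_{t,i}|=\theta_t(i)$.

\begin{defn}
Let $1\leq j\leq n$ and $r\geq0$. A vector $u\in\Sigma'_t$ has \textit{type} $(j,r)$ if it lies over $p^t\alpha_j+r$, if $|u|=\theta_t(j)+(n-m)r$, and if
\[
Z_t(p^t\alpha_j+r')\leq\theta_t(j)+(n-m)r'\qquad\text{for all }0\leq r'\leq r.
\]
\end{defn}

\begin{lem}\label{lem:slide}
\begin{enumerate}[label=(\arabic*).]
\item A vector has at most one type. If $n>m$ it has exactly one. If $n=m$, every type $(j,r)$ satisfies $r<1$.
\item For $u\in\Sigma_t$, put $\red(u)=w^re_{t,j}$ if $u$ has type $(j,r)$, and $\red(u)=0$ if $u$ has no type. Then
\begin{equation}\label{eq:red}
X^u=\red(u)+\sum_{l=2}^N(X_l-X_1)Q_l.
\end{equation}
Here $Q_l$, or $(1-z)Q_l$ if $u$ has no type, is a $\Z$-linear combination of terms $w^{r'}X^{u'}$ with $r'\geq0$ and $|u'|+(n-m)r'=|u|-1$. If $n=m$, we can take $r'\leq1$.
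\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose that $u$ lies over $x$, and consider the integer-valued step function
\[
\phi(r)=|u|-(n-m)r-Z_t(x-r),\qquad r\geq0.
\]
We have $\phi(0)\geq0$. The function drops only immediately after the points $r$ with $x-r\equiv p^t\alpha_j\pmod\Z$ for some $j$, and there it drops by the multiplicity of $\alpha_j$ in $\alpha$. Among the indices $j$ with a given value of $\alpha_j$, the number $\theta_t(j)-Z_t(p^t\alpha_j)$ takes each non-negative integer value below this multiplicity exactly once. Hence $u$ has a type $(j,r)$ if and only if $r$ is the largest number such that $\phi\geq0$ on $[0,r]$, and then $j$ is unique. It remains to note that $\phi$ tends to $-\infty$ if $n>m$, and has period $1$ if $n=m$.

(2) We use two kinds of moves inside $\Sigma_t$. An \textit{exchange} $u'+\one_l\mapsto u'+\one_{l'}$, with $u'\in\Sigma_t$, changes the monomial by $(X_{l'}-X_l)X^{u'}$. Two vectors over the same point with the same value of $|\cdot|$ are joined by exchanges. A \textit{slide} $u'+r'\epsilon\mapsto u'$ of length $r'$ extracts the factor $w^{r'}$.

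Slide $u$ until it is reduced. Suppose that the total length so far is $r'$, and that the vector now lies over $p^t\alpha_j$. If $\phi(r')$ is at least the multiplicity of $\alpha_j$, exchanges make the first $n$ coordinates positive, and we slide again. If $u$ has type $(j,r)$, this process stops at total length $r$, and further exchanges lead to $v_{t,j}$. If $u$ has no type, then $n=m$ and $w=z$. In that case we stop at total length $1$ and return to $u$ by exchanges, which expresses $(1-z)X^u$ in the required form.
\end{proof}

\begin{prop}\label{prop:basis}
The $R$-module $M_t$ is free with basis $e_{t,1},\dots,e_{t,n}$. The image of $\cL_t$ in $M_t$ is $M'_t=\bigoplus_jR\eta^{\theta_t(j)}e_{t,j}$, and
\[
\sum_u g_u\langle u\rangle\equiv\sum_u g_u\eta^{|u|}\red(u)\pmod{pM'_t}.
\]
The same statements hold for $\sigma^*\cB_t$ and $\sigma^*\cL_t$, with $\sigma(w)$ in place of $w$.
\end{prop}

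\begin{proof}
On $\cB_t/p$, the operator $\nabla_l$ is the sum of $X_l-X_1$ and an operator that multiplies each monomial by a scalar. By \eqref{eq:red} and induction on $|u|$, the $e_{t,j}$ span $M_t/p$. Successive approximation in the complete module $\cB_t$ shows that they span $M_t$. The coefficients of a relation among them vanish at all Teichm\"uller points by \S\ref{sss:fibers}, so they are zero.

The ring $\Z_p[\gamma][[\eta X_1,\dots,\eta X_N]]$ acts on $\cL_t$. On $\cL_t/p$, the operator $\eta\nabla_l$ is multiplication by $\sum_\nu c_\nu(\eta X_l-\eta X_1)^{p^\nu}$, which is a unit multiple of $\eta X_l-\eta X_1$. Now multiply \eqref{eq:red} by $g_u\eta^{|u|}$ and sum over $u$. The elements $\eta^{|u|}\red(u)$ and $\eta^{|u|-1}Q_l$ lie in $\cL_t$ and tend to zero coefficientwise as $|u|\to\infty$, so the sums converge. We get
\[
\sum_u g_u\langle u\rangle\in\sum_u g_u\eta^{|u|}\red(u)+\sum_l\eta\nabla_l\cL_t+p\cL_t.
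\]
Iterating on the error term proves the assertions about $\cL_t$. The proof with $\sigma(w)$ is identical.
\end{proof}

\subsection{Calculation of the Frobenius matrix}

We define an $n\times n$ matrix $H_t(T)$ over $\F_p[[T^{1/d}]]$ by
\begin{equation}\label{eq:H}
H_t(T)_{ij}=\sum_{r\geq0}\ \sum_{\substack{u\in\Sigma'_t\\ \text{of type }(j,r)}}E(pu-v_{t+1,i})\,T^{pr}.
\end{equation}
Only exponents $pr\equiv p^{t+1}(\alpha_i-\alpha_j)\pmod\Z$ occur in this entry. When $n=m$ the sum is finite, and all exponents are less than $p$. Let $A_t$ be the matrix defined in cohomology by $\Psi(e_{t+1,i})=\sum_j(A_t)_{ij}e_{t,j}$. Both $H_t$ and $A_t$ depend only on $t$ modulo $s$.

\begin{prop}\label{prop:frob}
\begin{enumerate}[label=(\arabic*).]
\item We have $A_t=B_t\cdot\mathrm{diag}(\eta^{\theta_t(1)},\dots,\eta^{\theta_t(n)})$, where $B_t$ has entries in $R$ and $B_t\equiv H_t(w)\pmod p$.
\item The entry $H_t(0)_{ij}$ vanishes unless $\alpha_i=\alpha_j$ and $j\leq i$, and the diagonal entries of $H_t(0)$ are non-zero. In particular, $\det H_t(T)\neq0$.
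\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $u$ be reduced and $u+r'\epsilon\in\Sigma'_t$. By the proof of Lemma~\ref{lem:slide}, the vector $u+r'\epsilon$ has type $(j,r+r')$ if $u$ has type $(j,r)$, and it has no type if $u$ has none. So the assertion follows from \eqref{eq:slide}, \eqref{eq:Psi} and Proposition~\ref{prop:basis}.

(2) A term with $r=0$ requires $\alpha_i=\alpha_j$ and $u=u_t(p^t\alpha_j)+\kappa$, where $\kappa\in\N^N$ and $|\kappa|=\#\{l>j\mid\alpha_l=\alpha_j\}$. The condition $pu-v_{t+1,i}\in\N^N$ forces $\kappa_l\geq1$ whenever $l>i$ and $\alpha_l=\alpha_i$. Hence $j\leq i$. If $j=i$, the only term is $u=v_{t,i}$. The coordinates of $pv_{t,i}-v_{t+1,i}$ lie in $\{0,\dots,p-1\}$, so this term is non-zero.
\end{proof}

\section{The ordinary locus of hypergeometric sums}\label{s:locus}

\subsection{Hasse matrices}

Fix $1\leq k\leq n$. Let $\cI_t$ be the set of $k$-element subsets $I\subset\{1,\dots,n\}$ with $\sum_{i\in I}\theta_t(i)=\mu_t(k)$. Let $H_t^{(k)}$ be the matrix of minors $\det(H_t)_{I,J}$, with $I\in\cI_{t+1}$ and $J\in\cI_t$. We define the $k$-th \textit{Hasse matrix} by
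\begin{equation}\label{eq:Ha}
\Ha_k(T)=H^{(k)}_{L-1}(T)\,H^{(k)}_{L-2}(T^p)\cdots H^{(k)}_0(T^{p^{L-1}}),\qquad L=s\binom nk.
\end{equation}
When $n=m$, each entry is a power of $T^{1/d}$ times a polynomial in $T$. So the condition $\Ha_k(a)\neq0$ does not depend on the choice of $a^{1/d}$.

\begin{thm}\label{thm:locus}
Let $a\in S(\overline\F_p)$. Then $\NP_a(k)\geq\HP(k)$.
\begin{enumerate}[label=(\arabic*).]
\item If $n>m$, equality holds if and only if $\cI_0\cap\dots\cap\cI_{s-1}\neq\varnothing$. It holds for all $k$ if and only if one permutation puts all the $\theta_t$ in non-decreasing order.
\item If $n=m$, equality holds if and only if $\Ha_k(a)\neq0$.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition~\ref{prop:frob}, the matrix
\begin{equation}\label{eq:P}
P_t=\eta^{-\mu_t(k)}\textstyle\bigwedge^kA_t
\end{equation}
has entries in $R$. Modulo $\gamma^{1/d}$, its columns indexed by $\cI_t$ are those of $\bigwedge^kH_t(w)$, and its other columns vanish. Take $q=p^f$ as in \S\ref{sss:fibers}. Then $f\cdot(\NP_a(k)-\HP(k))$ is the smallest valuation of an eigenvalue of the specialization of $P_{f-1}\sigma(P_{f-2})\cdots\sigma^{f-1}(P_0)$. This number is non-negative, and it is zero exactly when the reduction of that matrix is not nilpotent.

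Let $b$ be the reduction of $w$ at our point, so that $b=a$ if $n=m$ and $b=0$ if $n>m$. The columns of the reduced product outside $\cI_0$ vanish. Its $\cI_0\times\cI_0$ block is the $(f/s)$-th iterate of the semilinear map
\[
\xi\longmapsto H^{(k)}_{s-1}(b)\cdots H^{(k)}_0(b^{p^{s-1}})\,\xi^{(p^s)}
\]
on $\F_q^{\cI_0}$. A semilinear map on a space of dimension at most $\binom nk$ is nilpotent if and only if its $\binom nk$-th iterate is zero. So equality holds if and only if $\Ha_k(b)\neq0$. This proves (2).

Suppose $n>m$. If $i\in I\in\cI_t$, $l>i$ and $\alpha_l=\alpha_i$, then $l\in I$, because $\theta_t(l)<\theta_t(i)$. Thus $I$ is determined by the multiset $(\alpha_i)_{i\in I}$. By Proposition~\ref{prop:frob}(2), the entry of $H^{(k)}_t(0)$ at $(I,J)$ is therefore non-zero if and only if $I=J$. So $\Ha_k(0)\neq0$ if and only if the $\cI_t$ have a common element.

A permutation that sorts all the $\theta_t$ provides a common element for each $k$. Conversely, suppose that there is a common element for each $k$. Then any $k$-element set minimizing $\sum_t\sum_{i\in I}\theta_t(i)$ belongs to every $\cI_t$. Hence a permutation that sorts $\sum_t\theta_t$ sorts every $\theta_t$.
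\end{proof}

\subsection{Examples}

\begin{rem}
Take $p=31$, $\alpha=(0,0,0,0)$ and $\beta=(\frac15,\frac25,\frac35,\frac45)$. Then
\[
H^{(1)}_0(T)=\sum_{h=0}^6\frac{T^h}{h!^4\,(6-h)!\,(12-h)!\,(18-h)!\,(24-h)!}\in\F_{31}[T].
\]
This polynomial vanishes at $4$ and $17$. These are the non-ordinary points found in \cite[App.\,A.5]{DK} and quoted in \cite[Rem.\,1.1.2]{QX}.
\end{rem}

\begin{prop}\label{prop:sharp}
\begin{enumerate}[label=(\arabic*).]
\item Let $p\equiv2\pmod3$, $d=p+3$ and $b=(d+1)/3$. The sum with $\alpha=(0,\frac{2b}d,\frac{2b}d)$ and $\beta=(\frac1d,\frac bd,\frac bd)$ is nowhere ordinary.
\item Let $p\equiv2\pmod5$. Let $\alpha$ consist of $0$ and $\frac15$, and $\beta$ of $\frac25$ and $\frac35$, each repeated $p$ times. This sum is nowhere ordinary.
\item Let $p\equiv2\pmod3$, $p\geq5$, $m=0$ and $\alpha=(0,\frac13)$. Then $\NP_a(1)\geq\HP(1)+\frac2{3(p-1)}$ for all $a$.
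\end{enumerate}
\end{prop}

\begin{proof}
(1) Modulo $\Z$ we have $p\alpha=(0,-\frac2d,-\frac2d)$ and $p\beta=(-\frac3d,-\frac1d,-\frac1d)$. For $k=1$ this gives $\cI_0=\{\{1\}\}$ and $\cI_1=\{\{3\}\}$. At $t=0$, a type $(1,r)$ satisfies $r\leq1/d$, so $pr\leq(d-3)/d$. But the exponents in $H_0(T)_{31}$ are congruent to $(d-2)/d$. Hence this entry is zero, and $\Ha_1=0$.

(2) List $\alpha$ in non-decreasing order. For $k=2$ we find $\cI_0=\{\{2p-1,2p\}\}$ and $\cI_1=\{\{p,2p\}\}$. Let $\Z/p\Z$ rotate the four blocks of $p$ coordinates simultaneously. This action fixes $u_0(x)$, $v_{1,p}$ and $v_{1,2p}$, and it preserves types and the function $E$. Any two values of $Z_0$ differ by a multiple of $p$. So a vector of type $(2p-1,r)$ has the form $u_0(x)+\kappa$ with $|\kappa|\equiv1\pmod p$, and it is not fixed. Thus the terms of $H_0(T)_{i,2p-1}$, for $i\in\{p,2p\}$, come in groups of $p$ equal ones. Hence $\Ha_2=0$.

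(3) Here $\theta_0=(\frac23,\frac13)$ and $\theta_1=(\frac13,\frac23)$. Put $\delta=\frac2{3(p-1)}\leq\frac16$. By Proposition~\ref{prop:frob}, the off-diagonal entries of $B_t$ have valuation at least $\delta$. Consider a product of entries $\sigma^{h-1-t}(P_t)_{i_{t+1},i_t}$ along a closed sequence $(i_t)$ of length $h$. Call $t$ bad if $\theta_t(i_t)=\frac23$. Each bad $t$ contributes $\frac13\geq2\delta$ to the valuation. If neither $t$ nor $t+1$ is bad, the entry is off-diagonal and contributes at least $\delta$. So the product has valuation at least $h\delta$, which gives the bound on the eigenvalues.
\end{proof}

\section{Horizontal subspaces and generic Newton polygons}\label{s:generic}

In this section we fix $k$ and show that the iterates of Frobenius on a decomposable $k$-vector suffer little or no cancellation. A $k$-vector is called \textit{decomposable} if it satisfies the Pl\"ucker relations.

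\subsection{Iterates of Frobenius}\label{ss:iterates}

Write $De_{t,i}=\sum_j(G_t)_{ij}e_{t,j}$, with $G_t$ a matrix over $R$. Let $\partial=z\partial_z-G_t$ act on column vectors in $R^n$, and on $\bigwedge^kR^n$ by the Leibniz rule; the index $t$ will be clear from the context. The relation $\Psi D=pD\Psi$ reads $G_{t+1}A_t=z\partial_zA_t+pA_t\sigma(G_t)$.

Choose $J\in\cI_0$. With $P_t$ as in \eqref{eq:P}, and $\varepsilon_J$ the standard basis vector of $\bigwedge^kR^n$, we set
\[
\xi_0=w^{\sum_{j\in J}\alpha_j}\varepsilon_J,\qquad \xi_{t+1}=P_t\,\sigma(\xi_t).
\]
These vectors are decomposable, and they satisfy
\begin{equation}\label{eq:horizontal}
\partial\xi_{t+1}=p\,P_t\,\sigma(\partial\xi_t).
\end{equation}

To remove the fractional powers, we also use the basis $e^\circ_{t,i}=w^{-\{p^t\alpha_i\}}e_{t,i}$ of $M_t[1/p]$. A superscript $\circ$ refers to this basis. For instance, $\xi^\circ_{t,I}=w^{-\sum_{i\in I}\{p^t\alpha_i\}}\xi_{t,I}$.

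\begin{lem}\label{lem:rational}
The entries of $G_t^\circ$ lie in $R_0[1/p]$. Up to a common power of $\gamma^{1/d}$, so do those of $\xi_t^\circ$.
\end{lem}

\begin{proof}
Grade $R$ by $(\frac1d\Z/\Z)^2$, with $\gamma^xz^{x'}R_0$ in degree $(x,x')$. For $u$ over $x$, give $X^u$ the degree $(|u|,x)$ in $\cB_t$, and the degree $(|u|,px)$ in $\sigma^*\cB_t$. The operators $D_l$ and $\Psi$ preserve degrees. The degree of $e^\circ_{t,i}$ is $(p^t\sum_j\beta_j-p^t\sum_l\alpha_l,0)$, which is independent of $i$. So $G_t^\circ$ has degree zero, and so does $A^\circ_t$ after division by a power of $\gamma^{1/d}$. Finally, $\xi_0^\circ=\varepsilon_J$.
\end{proof}

In $M_t/p$, the identity $D=\epsilon_lD_l$ gives
\begin{equation}\label{eq:contiguity}
(D-\epsilon_lu_l)X^u=X^{u+\one_l},\qquad 1\leq l\leq N.
\end{equation}
These are the relations used in characteristic zero in \cite[\S2.4]{QX}.

\subsection{The non-confluent case: proof of Theorem~\ref{thm:generic}}\label{ss:regular}

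Here $n=m$, so $w=z$.

\begin{defn}\label{def:datum}
A \textit{horizontal datum} over a field $K$ consists of elements $a_1,\dots,a_n$, $b_1,\dots,b_n$, $\rho$ of $K$, an $n\times n$ matrix $G$ over $K(z)$, and a vector $\xi\in\bigwedge^kK[[z]]^n$, such that:
\begin{enumerate}[label=(\alph*)]
\item the entries of $(1-z)^{N+1}G$ are polynomials of degree at most $2N+2$;
\item in the differential module over $(K(z),z\partial_z)$ given by $De_i=\sum_jG_{ij}e_j$, the vector $e_1$ is killed by $\prod_i(D-a_i)-z\prod_j(D-b_j)$;
\item $\xi$ is decomposable, $\xi(0)\neq0$, and $(z\partial_z-G)\xi=\rho\xi$, where $G$ acts by the Leibniz rule.
\end{enumerate}
\end{defn}

\begin{prop}\label{prop:complex}
Consider a horizontal datum over $\C$ with $a_i-b_j\notin\Z$ for all $i,j$. Then every coordinate $\xi_I$ is non-zero.
\end{prop}

\begin{proof}
We recall the following facts from \cite[\S\S2--3]{BH}. The operator in (b) is irreducible and has regular singularities at $0$, $1$ and $\infty$ only. Take a base point on the negative real axis. Let $T_0$ and $T_\infty$ be the monodromies along a small and a large counterclockwise circle centered at $0$, both reached along that axis. Their characteristic polynomials are $\chi_0=\prod_i(X-e^{2\pi\sqrt{-1}a_i})$ and $\chi_\infty=\prod_j(X-e^{2\pi\sqrt{-1}b_j})$. By Levelt's theorem \cite[Thm.\,3.5]{BH}, the solution space can be identified with the space of polynomials of degree less than $n$, in such a way that $T_0$ and $T_\infty$ are multiplication by $X$ modulo $\chi_0$ and modulo $\chi_\infty$.

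A $T_0$-stable subspace $V$ of dimension $k$ consists of the multiples of a divisor of $\chi_0$ of degree $n-k$. A $T_\infty$-stable subspace $U$ of dimension $n-k$ consists of the multiples of a divisor of $\chi_\infty$ of degree $k$. Since $\chi_0$ and $\chi_\infty$ are coprime, any two such subspaces satisfy
\begin{equation}\label{eq:Levelt}
U\cap V=0.
\end{equation}

By irreducibility, the module defined by $G$ is the hypergeometric module. Let $Y(z)$ be a fundamental matrix of $z\partial_zY=GY$ on $\C\setminus[0,\infty)$. The formal solution $z^{-\rho}\xi$ of the $k$-th exterior power converges, because the singularity at $0$ is regular. So $z^{-\rho}\xi=(\bigwedge^kY)v$ for a non-zero decomposable $v\in\bigwedge^k\C^n$. This $v$ is an eigenvector of $T_0$, so it defines a $T_0$-stable subspace $V$.

Suppose that $\xi_I=0$. Let $\pi(z)$ be the row of $\bigwedge^kY(z)$ with index $I$. It is a non-zero decomposable $k$-form, and $\pi(z)v=0$ for all $z$ by analytic continuation. Near $\infty$ we can expand
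\[
\pi(z)=\sum_{\lambda,l}\pi_{\lambda,l}\,z^\lambda(\log z)^l,
\]
where $l$ is bounded and $\lambda$ runs through finitely many sets of the form $\lambda_0-\N$. Order the pairs $(\lambda,l)$ lexicographically by $(\operatorname{Re}\lambda,\operatorname{Im}\lambda,l)$. Let $\pi_*$ be the non-zero coefficient with the largest index.

The order is compatible with addition, so $\pi_*$ satisfies the Pl\"ucker relations. Comparing leading coefficients in $\pi(e^{2\pi\sqrt{-1}}z)=\pi(z)\bigwedge^kT_\infty$ shows that $\pi_*$ is an eigenvector of $T_\infty$. Hence the kernel $U\subset\C^n$ of $\pi_*$ is $T_\infty$-stable of dimension $n-k$. Finally $\pi_*v=0$, which means that $U\cap V\neq0$. This contradicts \eqref{eq:Levelt}.
\end{proof}

\begin{prop}\label{prop:modp}
There is an integer $h_n$, depending only on $n$, with the following property. Let $p>h_n$, and consider a horizontal datum over $\F_p$ such that $a_i-b_j+h\neq0$ for all $i,j$ and all integers $h$ with $|h|\leq h_n$. Then every coordinate $\xi_I$ is non-zero.
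\end{prop}

\begin{proof}
We may fix $k$ and $I$. Take as unknowns the $a_i$, the $b_j$, $\rho$, the coefficients of $(1-z)^{N+1}G$, the Taylor coefficients of $\xi$, and auxiliary variables $x_J$ and $x_{i,j,h}$ for $h\in\Z$. Impose the identities in (b) and (c) coefficient by coefficient, together with
\[
\xi_I=0,\qquad \sum_Jx_J\xi_J(0)=1,\qquad x_{i,j,h}(a_i-b_j+h)=1.
\]
These are countably many polynomial equations over $\Z$, and they define a countable ring $\mathcal A$. If $\mathcal A\otimes\Q$ were non-zero, it would have a countable residue field, and this field would embed in $\C$. That contradicts Proposition~\ref{prop:complex}.

So some positive integer $\Delta$ lies in the ideal generated by finitely many of the equations. Take $h_n$ larger than $\Delta$ and larger than every $|h|$ occurring in these equations. A datum as in the statement with $\xi_I=0$ would solve them over $\F_p$, where $\Delta\neq0$. This is impossible.
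\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Take $C_n=h_n+3$. Then \eqref{eq:sep} implies $p>h_n$. A bar denotes reduction modulo $\gamma^{1/d}$.

\smallskip\noindent\textbf{Step 1}: If $t\geq1$ and $\bar\xi_t\neq0$, then all coordinates of $\bar\xi_t$ are non-zero.

By Lemma~\ref{lem:rational}, the matrix $G=\bar G^\circ_t$ and the vector $\bar\xi^\circ_t$ are defined over $\F_p(z)$. By \eqref{eq:horizontal}, this vector is killed by $z\partial_z-G$. After multiplication by a power of $z$, it satisfies condition (c) of Definition~\ref{def:datum}.

We check (a). By \eqref{eq:contiguity}, the class $De_{t,i}$ is a scalar multiple of $e_{t,i}$ plus a monomial $X^u$ with $|u|\leq N$. The induction in the proof of Proposition~\ref{prop:basis} reduces this monomial to the basis in at most $N+1$ rounds. By Lemma~\ref{lem:slide}, each round introduces factors $z^r$ or $z^r/(1-z)$ with $0\leq r\leq1$. So $(1-z)^{N+1}\bar G_t$ involves only powers $z^r$ with $0\leq r\leq2N+2$. Passing to the basis $e^\circ_{t,i}$ adds constants to the diagonal and moves each exponent by less than $1$, to an integer. This gives (a).

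Write $v=v_{t,1}$, with coordinates $v_1,\dots,v_N$. By \eqref{eq:contiguity},
\[
\prod_{i=1}^n(D-v_i)\,e_{t,1}=z\prod_{j=1}^n(D+v_{n+j})\,e_{t,1}.
\]
So (b) holds with $a_i=v_i-\{p^t\alpha_1\}$ and $b_j=-v_{n+j}-\{p^t\alpha_1\}$, taken modulo $p$.

Suppose that $a_i-b_j+h=0$ in $\F_p$ for some $|h|\leq h_n$. Then $x=(v_i+v_{n+j}+h)/p$ lies in $\frac1d\Z$, and $px\equiv p^t(\beta_j-\alpha_i)\pmod\Z$. Since $p$ is invertible modulo $d$, we get $x\equiv p^{t-1}(\beta_j-\alpha_i)\pmod\Z$. But $|x|\leq(h_n+2)/p$, contrary to \eqref{eq:sep}. So Proposition~\ref{prop:modp} applies.

\smallskip\noindent\textbf{Step 2}: The columns of $\bar P_t$ indexed by $\cI_t$ are linearly independent by Proposition~\ref{prop:frob}, and the other columns are zero. So $\bar\xi_{t+1}\neq0$ as soon as $\bar\xi_t$ has a non-zero coordinate indexed by $\cI_t$. This is the case for $t=0$. By Step 1 and induction, all coordinates of $\bar\xi_t$ are non-zero for every $t\geq1$.

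Up to a power of $z^{1/d}$, the coordinates of $\bar\xi_L$ indexed by $\cI_L$ form the column $J$ of $\Ha_k(z)$. Thus $\Ha_k\neq0$, and it vanishes at only finitely many points. This holds for every $k$, so we conclude by Theorem~\ref{thm:locus}. For the last assertion of the theorem, note that $\|p^t(\alpha_i-\beta_j)\|\geq1/d$ for a non-resonant pair.
\end{proof}

\subsection{Twisted Kloosterman sums: proof of Theorem~\ref{thm:Kl}}\label{ss:Kl}

Here $m=0$, so $w=\gamma^nz$. For a given $t$, renumber the indices so that the sequence $\{p^t\alpha_i\}$ is non-decreasing, keeping equal terms in their original order. The $l$-th coordinate of $v_{t,i}$ is then $\{p^t\alpha_i\}-\{p^t\alpha_l\}$ for $l\leq i$, and this number plus $1$ for $l>i$. By \eqref{eq:contiguity} with $l=i$,
\[
(D+\{p^t\alpha_i\})\,e^\circ_{t,i}\equiv e^\circ_{t,i-1},\qquad\text{where } e^\circ_{t,0}:=we^\circ_{t,n}.
\]
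The congruence holds modulo $\gamma^{p-1-n}$, the loss of $\gamma^n$ being due to the change of basis. To this precision, the operator $\partial^\circ$ acts on the standard column vectors by
\begin{equation}\label{eq:Klconn}
\partial^\circ\varepsilon_i=a_i\varepsilon_i-\varepsilon_{i+1},\qquad \varepsilon_{n+1}:=w\varepsilon_1,
\end{equation}
where $a_i\in\F_p$ is the reduction of $\{p^t\alpha_i\}$.

In the next proposition, $\gamma$ is a variable killed by $z\partial_z$, and $K=\overline\F_p(z)$.

\begin{prop}\label{prop:Kl}
There is a positive integer $b$, depending only on $n$, with the following property. Let $p>n^n$ and $a_1,\dots,a_n\in\F_p$, and define a connection $\partial^\circ$ on $K[[\gamma]]^n$ by \eqref{eq:Klconn}. Suppose that $\xi\in\bigwedge^kK[[\gamma]]^n$ is non-zero modulo $\gamma$, and that modulo $\gamma^b$ it is decomposable and killed by $\partial^\circ$. Then every coordinate $\xi_I$ is non-zero modulo $\gamma^b$.
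\end{prop}

\begin{proof}
We may fix $k<n$ and $I$. Define linear forms by
\[
\ell_0(\xi)=\xi_I,\qquad \ell_{j+1}(\xi)=z\partial_z(\ell_j(\xi))-\ell_j(\partial^\circ\xi).
\]
The coefficients of $\ell_j$ are polynomials in $w$ of degree at most $j$. The $\ell_j$ are the successive derivatives of $\ell_0$ in a differential module of rank $\binom nk$, so the first $\binom nk$ of them span all the others over $\F_p(w)$.

\smallskip\noindent\textbf{Step 1}: No non-zero decomposable vector over $K((\gamma))$ is killed by all the $\ell_j$.

Since $(z\partial_z)^p=z\partial_z$, the operator $\Theta=\partial^\circ-(\partial^\circ)^p$ is linear. It acts on exterior powers by the Leibniz rule, and $\ell_j\circ\Theta=\ell_{j+p}-\ell_{j+1}$. We have $(a_i+h-\partial^\circ)w^h\varepsilon_i=w^h\varepsilon_{i+1}$. Taking the product over $1\leq i\leq n$ and $0\leq h<p$ gives $\Theta^n\varepsilon_1=w^p\varepsilon_1$. As $\varepsilon_1$ is a cyclic vector for $\partial^\circ$, we get $\Theta^n=w^p$.

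Hence $\Theta$ has distinct eigenvalues $\zeta^j\lambda$, $j\in\Z/n\Z$, where $\zeta$ is a primitive $n$-th root of unity and $\lambda=\gamma^pz^{p/n}$. The Galois group of $K((\gamma))(z^{1/n})$ over $K((\gamma))$ is cyclic of order $n$, and it permutes the eigenlines cyclically.

Let $V$ be a $k$-dimensional subspace defined over $K((\gamma))$, and let $\varphi_j$ be the restrictions to $V$ of the coordinates in an eigenbasis. We claim that $\varphi_1,\dots,\varphi_k$ are independent. Otherwise $\varphi_{r+1}$ lies in the span of $\varphi_1,\dots,\varphi_r$ for some $r<k$. By Galois conjugation and induction, every $\varphi_j$ then lies in this span, which is impossible. Thus every non-zero decomposable vector $\xi$ over $K((\gamma))$ has a non-zero component of index $J_0=\{1,\dots,k\}$ in the eigenbasis. The same argument in the dual space applies to $\ell_0$.

The eigenvalues of $\Theta$ on the exterior power are the numbers $\lambda\sum_{j\in J}\zeta^j$ with $|J|=k$. For the complex root $\zeta=e^{2\pi\sqrt{-1}/n}$, the set $J_0$ is the only one maximizing the real part of $e^{-(k+1)\pi\sqrt{-1}/n}\sum_{j\in J}\zeta^j$. So for $J\neq J_0$, the difference of the two sums is a non-zero algebraic integer, of norm at most $n^n<p$ in absolute value. Therefore the eigenvalue of index $J_0$ is simple in characteristic $p$. The projector $\Pi$ onto its eigenline is a polynomial in $\Theta$, and $\ell_0(\Pi\xi)\neq0$. Since $\ell_0\circ\Pi$ is a linear combination of the $\ell_j$, Step 1 follows.

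\smallskip\noindent\textbf{Step 2}: We use Artin's uniform approximation theorem \cite[Thm.\,6.1]{Artin}. For a system of polynomial equations over $K[\gamma]$, it provides an integer $b$ such that every solution modulo $\gamma^b$ is congruent modulo $\gamma$ to a solution in $K[[\gamma]]$. This integer depends only on the number of unknowns and on the sum of the total degrees of the equations, and not on the field $K$.

Apply this to the Pl\"ucker relations together with the equations $\ell_j=0$ for $j<\binom nk$. The resulting $b$ is bounded in terms of $n$. If $\xi$ is as in the statement and $\xi_I\equiv0\pmod{\gamma^b}$, then $\ell_j(\xi)\equiv0\pmod{\gamma^b}$ for all $j$, by induction. So the system has a non-zero exact solution, contrary to Step 1.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Kl}]
Put $c=b+n^2$. The slopes are non-negative, so Theorem~\ref{thm:locus} gives $\NP_a(k)\leq\NP_a(n)=\HP(n)\leq n^2$. By enlarging $C_n$, we may therefore assume that $p>n^n$ and $p-1\geq2c$.

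Let $\ord_\gamma$ be the Gauss valuation on $R[1/p]$ with $\ord_\gamma\gamma=1$. For a vector or matrix, we take the minimum over its entries. We show by induction that
\begin{equation}\label{eq:growth}
\ord_\gamma\xi_{t+1}\leq\ord_\gamma\xi_t+c.
\end{equation}
The matrix $B_t$ is invertible over $R$ by Proposition~\ref{prop:frob}. Hence $\ord_\gamma\xi_{t+1}\leq\ord_\gamma\xi_{t,I}$ for every $I\in\cI_t$. This settles the case $t=0$.

Let $t\geq1$. By \eqref{eq:horizontal} and the induction hypothesis,
\[
\ord_\gamma\partial\xi_t\geq p-1+\ord_\gamma\xi_{t-1}\geq\ord_\gamma\xi_t+c.
\]
Passing to the basis $e^\circ_{t,i}$ lowers the valuation of each coordinate by an amount between $0$ and $n^2$. Thus $\ord_\gamma\partial^\circ\xi_t^\circ\geq\ord_\gamma\xi^\circ_t+b$. By Lemma~\ref{lem:rational}, we can scale $\xi_t^\circ$ by a power of $\gamma^{1/d}$ to a vector over $R_0$ that is non-zero modulo $\gamma$. Since $b\leq p-1-n$, we have $R_0/\gamma^b=\F_p[z^{\pm1}][\gamma]/\gamma^b$, and \eqref{eq:Klconn} holds over this ring. Proposition~\ref{prop:Kl} gives $\ord_\gamma\xi^\circ_{t,I}<\ord_\gamma\xi^\circ_t+b$ for all $I$. It follows that $\ord_\gamma\xi_{t,I}\leq\ord_\gamma\xi_t+c$, which proves \eqref{eq:growth}.

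Consequently, the product $P_{t-1}\sigma(P_{t-2})\cdots\sigma^{t-1}(P_0)$ has $p$-adic valuation at most $tc/(p-1)$ for all $t$. For $t=s$, this product defines an $F$-crystal, relative to $\sigma^s$, on the perfection of $\F_p[z^{\pm1/d}]$. Its smallest slope at a point above $a$ is $s(\NP_a(k)-\HP(k))$. Its smallest slope at the generic point is the limit of the valuation of the $h$-th iterate divided by $h$ \cite[\S1.4]{Katz79}, so it is at most $sc/(p-1)$. By the Grothendieck--Katz specialization theorem \cite[\S2.3]{Katz79}, the slopes are the generic ones on a dense open subset. This proves the upper bound, and the lower bound is part of Theorem~\ref{thm:locus}.
\end{proof}

\end{document}
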